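\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Var}{\mathrm{Var}}

\title[Flag Zeta Functions of Curve Singularities]
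{Rationality and Symmetry of Flag Zeta Functions of Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic flag Quot zeta function of a torsion free module over a reduced
curve singularity is shown to be a polynomial multiple of that of the
normalization, as conjectured by Huang and Jiang. Their question on the flag
Coh zeta function is also answered: this series is symmetric if and only if the
singularity has multiplicity at most two. For unibranch double points it is
computed, for flags of any length, as a sum of Hall--Littlewood polynomials.
As applications, the vacuum characters of $C_n^{(1)}$ and a family of
Rogers--Ramanujan products of Griffin, Ono and Warnaar are obtained from
motives of stacks of flags of modules.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $k$ be a field and $(R,\mfm)$ a reduced curve germ over $k$. By this we mean
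a complete reduced noetherian local $k$-algebra of dimension one with
normalization
\[
\wt R\simeq k[[T_1]]\times\cdots\times k[[T_b]].
\]
Thus the branches are assumed to be rational over $k$, which is no restriction
for curves over an algebraically closed field. A finitely generated torsion free
$R$-module will be called a lattice.

For a lattice $E$ and ${\bf n}=(n_1,\ldots,n_r)\in\IZ_{\geq0}^r$, let
$\mathrm{Quot}_{\bf n}(E)$ be the scheme of flags of submodules
\be\label{eq:flag}
E=K_0\supseteq K_1\supseteq\cdots\supseteq K_r,\qquad \dim_k K_{j-1}/K_j=n_j .
\ee
Let $\mathrm{Coh}_{\bf n}(R)$ be the stack of flags of $R$-modules
$0=F_0\subseteq F_1\subseteq\cdots\subseteq F_r$ with $\dim_k F_j/F_{j-1}=n_j$.
The flag Quot and flag Coh zeta functions of \cite{HJflag} are the series
\[
Z_E(t_1,\ldots,t_r)=\sum_{\bf n}[\mathrm{Quot}_{\bf n}(E)]\,t^{\bf n},\qquad
\wh Z_R(t_1,\ldots,t_r)=\sum_{\bf n}[\mathrm{Coh}_{\bf n}(R)]\,t^{\bf n},
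\]
with coefficients in the Grothendieck ring of varieties and of stacks,
respectively. We write $\IL=[\mathbb A^1]$, $q=\IL^{-1}$,
$(a;p)_n=\prod_{0\leq l<n}(1-ap^l)$ and $(q)_n=(q;q)_n$.

The following is known about these series.
\begin{itemize}
\item For $R=k[[T]]$ one has $Z_{R^d}=\prod_j(t_j;\IL)_d^{-1}$ and
$\wh Z_R=\prod_j(qt_j;q)_\infty^{-1}$ \cite{MR}, \cite[Thm. 1.2]{HJflag}.
\item For $r=1$ and any $R$, the ratio of $Z_E$ to the corresponding series of
$\wt R$ is a polynomial \cite{HJ}. Rationality for $E=R$ is due to \cite{BRV}.
Still for $r=1$, the series $\wh Z_R$ of the singularities $y^2=x^n$ are computed
in \cite{HJ}.
\item For any $R$ and $r$, the series $\wh Z_R$ is a rescaled limit of $Z_{R^d}$
as $d\to\infty$ \cite[Thm. 1.1]{HJflag}.
\item For the cusp $R=k[[T^2,T^3]]$ and any $r$, both series are given by products
of explicit matrices. The above ratio is again a polynomial, and $\wh Z_R$ is
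symmetric in $t_1,\ldots,t_r$ \cite[Thm. 1.4, Cor. 1.5]{HJflag}.
\end{itemize}

Huang and Jiang conjecture that polynomiality holds for all $R$ and $r$
\cite[Conj. 1.6]{HJflag}, and observe that it does hold for point counts over
finite fields. They also ask for which $R$ the series $\wh Z_R$ is symmetric
\cite[Question 1.7]{HJflag}. The purpose of this paper is to prove the conjecture
and to answer the question. In addition $\wh Z_R$ will be determined in closed
form for every unibranch double point.

The proof of the conjecture follows the approach of \cite{HJ}, in which an
$R$-lattice is compared with the $\wt R$-lattice it generates. The other results
use the motivic Hall algebra of Joyce \cite{Joyce}. For a double point we pass
to a quotient of this algebra which remembers only the stable class of the first
syzygy of a module. This is a version of the semi-derived Hall algebra of Gorsky
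\cite{Gorsky}. Closely related results for the nonreduced ring $k[[x,y]]/(y^2)$
over a finite field are due to Lu, Ruan and Wang \cite{LRW}, who identify the
corresponding algebra with a ring of symmetric functions and find its Pieri rules.

\subsection{Main results}
Let $\mfc\subseteq R$ be the conductor of $\wt R$. For a lattice $E$ let
$\wt E=\wt RE$ be the $\wt R$-lattice generated by $E$, and let $d_i$ be its rank
on the $i$-th branch. The first theorem is proved in section (\ref{polysect}).

\begin{theo}\label{thmA}
For any reduced curve germ $R$, any lattice $E$ and any $r\geq1$, the series
\[
N_E(t_1,\ldots,t_r)=Z_E(t_1,\ldots,t_r)\prod_{j=1}^r\prod_{i=1}^b(t_j;\IL)_{d_i}
\]
belongs to $K_0(\Var_k)[t_1,\ldots,t_r]$. Its degree in each variable is at most
$2\dim_k\wt E/\mfc E$.
\end{theo}

Duality shows that $\wh Z_R(t_1,t_2)$ is always symmetric. For longer flags the
situation is as follows; the proof is in section (\ref{symsect}).

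\begin{theo}\label{thmB}
The following conditions on a reduced curve germ $R$ are equivalent.

$(i)$ $\wh Z_R(t_1,\ldots,t_r)$ is symmetric for all $r$.

$(ii)$ $\wh Z_R(t_1,t_2,t_3)$ is symmetric.

$(iii)$ $R$ has multiplicity at most two.
\end{theo}

For a partition $\nu$ let $P'_\nu(t_1,\ldots,t_r;q)$ be the modified
Hall--Littlewood polynomial, that is, the Hall--Littlewood function
$P_\nu(\,\cdot\,;q)$ evaluated on the alphabet
$\{t_jq^l\,|\,1\leq j\leq r,\ l\geq0\}$. Set
\[
\wh N_R(t_1,\ldots,t_r)=\wh Z_R(t_1,\ldots,t_r)\prod_{j=1}^r(qt_j;q)_\infty .
\]
The next theorem is proved in section (\ref{formulasect}).

\begin{theo}\label{thmC}
Let $R$ be unibranch of multiplicity two with $\dim_k\wt R/R=m$, for example
$R=k[[T^2,T^{2m+1}]]$. Then for all $r$
\be\label{eq:main}
\wh N_R(t_1,\ldots,t_r)=\sum_{\lambda:\ \lambda_1\leq m}
q^{|\lambda|}P'_{2\lambda}(t_1,\ldots,t_r;q),
\ee
where the sum is over partitions and $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$.
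\end{theo}

No closed formula is claimed here for double points with two branches. Together
with a theorem of Bartlett and Warnaar \cite{BW}, equation \eqref{eq:main} gives

\begin{coro}\label{corD}
For $R$ as in Theorem (\ref{thmC}), the series
$\wh N_R(x_1,x_1^{-1},\ldots,x_n,x_n^{-1})$ is the normalized character of the
integrable vacuum module of level $m$ of the affine Lie algebra $C_n^{(1)}$.
\end{coro}

This is explained in section (\ref{applsect}), where \eqref{eq:main} is also
compared with the formulas of Huang and Jiang and with the Rogers--Ramanujan
identities of \cite{GOW}.

\section{Hall Algebras of Curve Singularities}\label{hallsect}

This section sets up the motivic Hall algebra of finite length $R$-modules and
constructs a commutative quotient of it when $R$ is a double point.

\subsection{Review of motivic Hall algebras}\label{reviewsect}
The Grothendieck ring of $k$-stacks of finite type with affine stabilizers is
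\[
\IK=K_0(\Var_k)[\IL^{-1},(\IL^n-1)^{-1}\,|\,n\geq1]
\]
by \cite{Ekedahl}. It maps to the dimensional completion of $K_0(\Var_k)[\IL^{-1}]$,
which is the coefficient ring used in \cite{HJflag}. Two standard facts will be needed.
\begin{itemize}
\item[(F1)] Let $Y$ be a variety. An element of $K_0(\Var/Y)$, or of
$K_0(\Var/Y)[\IL^{-1}]$, vanishes if its restriction to each point of the scheme
$Y$ vanishes. This follows by spreading out and noetherian induction; see
\cite[Lemm. 1.1.8]{CL}.
\item[(F2)] The virtual Poincar\'e polynomial is a ring morphism
$K_0(\Var_k)\to\IZ[u]$ with $\IL\mapsto u^2$. Its value on a nonempty variety $Y$
has degree $2\dim Y$ and positive leading coefficient \cite[Ch. 2]{CNS}.
It therefore extends to $\IK$ and to the completion. In particular
$\IK_0=\IZ[q^{\pm1},(1-q^n)^{-1}\,|\,n\geq1]\subset\IQ(q)$ is a subring of $\IK$.
\end{itemize}
Identities between classes of stacks will be proved in $\IK$, and inequalities
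by means of (F2), so that both are valid in either coefficient ring. At a point
with residue field $k'$, the ring $R$ is understood to be replaced by its
completed base change to $k'$. This is again a reduced curve germ.

Let $\mfM_n$ be the stack of $R$-modules of length $n$. Let $\CH_n$ be the
Grothendieck group of finite type stacks with affine stabilizers over $\mfM_n$,
modulo the scissor relations and the relations $[V]=\IL^l[Y]$ for vector bundles
$V\to Y$ of rank $l$. As a $\IK$-module it is generated by classes of varieties
over $\mfM_n$. The Hall algebra $\CH=\bigoplus_n\CH_n$ is associative and unital
\cite{Joyce,Bridgeland}. Its product $a\ast a'$ is the class of the stack of exact
sequences
\[
0\to B\to N\to A\to0,
\]
with $B$ in the family $a$ and $A$ in the family $a'$, mapped to the middle term.
The duality $N\mapsto N^\vee=\Hom_k(N,k)$ induces an anti-involution
$a\mapsto a^\vee$ of $\CH$. Let $\int:\CH\to\IK$ forget the map to $\mfM_n$, and put
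$\mfh(t)=\sum_n[\mfM_n]t^n$. By definition
\be\label{eq:ZHall}
\wh Z_R(t_1,\ldots,t_r)=\int\mfh(t_1)\ast\cdots\ast\mfh(t_r).
\ee

For a module $N$ let $\delta_N\in\CH$ be the class of the corresponding morphism
$\mathrm{Spec}\,k\to\mfM_n$. M\"obius inversion takes the following familiar form.

\begin{lemm}\label{mobius}
The inverse of $\mfh(t)$ in $\CH[[t]]$ is
\[
\mfe(t)=\sum_{n\geq0}(-t)^n\frac{\IL^{\binom n2}}{[GL_n]}\,\delta_{k^n}.
\]
\end{lemm}

{\it Proof.} The element $\delta_{k^j}/[GL_j]$ is the class of the substack of
semisimple modules of length $j$. On the stratum of $\mfM_n$ where the socle has
dimension $\sigma$, semisimple submodules form Grassmann bundles. The coefficient
of $t^n$ in $\mfe(t)\ast\mfh(t)$ is therefore the sum of the classes of these
strata multiplied by
\[
\sum_j(-1)^j\IL^{\binom j2}[\mathrm{Gr}(j,\sigma)]=(1;\IL)_\sigma .
\]
This factor vanishes unless $\sigma=0$, that is, unless $n=0$.

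\hfill$\Box$

\subsection{Application to double points}\label{doublesect}
Suppose that $R$ has multiplicity two. Then $b\leq2$, and there is $x\in\mfm$ such
that $\wt R$ is free of rank two over $\CO=k[[x]]$. Write
$\wt R=\CO\oplus\CO\vartheta$. The $\CO$-orders in $\wt R$ are the rings
\[
R_j=\CO+x^j\wt R=\CO\oplus\CO x^j\vartheta,\qquad j\geq0,
\]
and $R=R_m$ with $m=\dim_k\wt R/R\geq1$. Each $R_j$ is generated over $\CO$ by one
element, hence Gorenstein. For $j\geq1$ it is local with maximal ideal $xR_{j-1}$.
Part $(i)$ of the next lemma is due to Bass \cite{Bass}.

\begin{lemm}\label{bass}
$(i)$ A lattice having the same rank on all branches is a direct sum of copies of
$R_0,\ldots,R_m$, with uniquely determined multiplicities.

$(ii)$ For $0\leq j\leq m$ one has $\Hom_R(R_j,R)\simeq R_j$, and there is an exact
sequence $0\to R_j\to R^2\to R_j\to0$.
\end{lemm}

{\it Proof.} $(i)$ Let $j$ be minimal such that the lattice $K$ is an $R_j$-module.
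If $j=0$, then $K$ is free over $R_0$. Let $j\geq1$. If $K$ had no summand $R_j$,
then $\Hom(K,R_j)=\Hom(K,xR_{j-1})$ would be an $R_{j-1}$-module. So would $K$,
being reflexive over $R_j$. Hence $R_j$ splits off, and we conclude by induction on
the rank. If $K\simeq\bigoplus_iR_{j_i}$, the $j_i$ are determined by the rank and
the numbers
\be\label{eq:ranks}
\dim_k R_jK/K=\sum_i\max(0,j_i-j),\qquad 0\leq j\leq m.
\ee

$(ii)$ The module $R_j$ is generated by $1$ and $x^j\vartheta$. Both its dual and
the kernel of the resulting surjection $R^2\to R_j$ are isomorphic to the ideal
$\{a\in R\,|\,ax^j\vartheta\in R\}=x^{m-j}R_j$.

\hfill$\Box$

If $K\simeq\bigoplus_iR_{m-s_i}$, the partition formed by the nonzero $s_i$ will be
called the type of $K$. Its parts are at most $m$, and it ignores free summands.
The type of a finite length module $N$ is defined as the type of the kernel of any
surjection $R^d\to N$. It is well defined by Schanuel's lemma. By \eqref{eq:ranks}
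it is invariant under field extension and constructible in families. Every
partition $\mu$ with $\mu_1\leq m$ occurs, namely as the type of
\[
A_\mu=\bigoplus_i R/x^{\mu_i}R_{m-\mu_i}.
\]

\begin{lemm}\label{dualtype}
The modules $N$ and $N^\vee$ have the same type.
\end{lemm}

{\it Proof.} Let $K$ be the kernel of a surjection $R^d\to N$. As $R$ is Gorenstein,
$N^\vee\simeq\Ext^1_R(N,R)$. This gives an exact sequence
\[
0\to R^d\to\Hom_R(K,R)\to N^\vee\to0 .
\]
By Lemma (\ref{bass}) there is a surjection $R^{2d}\to\Hom_R(K,R)$ with kernel
isomorphic to $K$. The kernel of the composite map $R^{2d}\to N^\vee$ is then
isomorphic to $K\oplus R^d$.

\hfill$\Box$

Let $\CA$ be the free $\IK$-module with basis $[\mu]$, $\mu_1\leq m$. Define
$\pi:\CH\to\CA$ by $\pi(Y)=\sum_\mu[Y_\mu]\,[\mu]$, where $Y_\mu$ is the locus of
modules of type $\mu$ in the family $Y$. Then $\pi$ is surjective and
$\int=\epsilon\circ\pi$, where $\epsilon([\mu])=1$ for all $\mu$.

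\begin{prop}\label{quotient}
There is a unique product on $\CA$ for which $\pi$ is a morphism of
$\IK$-algebras. This product is commutative.
\end{prop}

{\it Proof.} Let $A,B$ be modules of finite length, defined over an extension of
$k$, with presentations
\[
0\to K\to R^d\to A\to0,\qquad 0\to L\to R^{d'}\to B\to0 .
\]
The stack of extensions of $A$ by $B$ is the quotient of $\Hom(K,B)$ by the vector
group $\Hom(R^d,B)$. The middle term attached to $\phi\in\Hom(K,B)$ is a quotient of
$R^d\oplus R^{d'}$ with kernel
\[
K_\phi=\ker\big(K\oplus R^{d'}\to B\big),
\]
where the map is $\phi$ on the first summand. Hence the extensions with middle term
of type $\nu$ have class
\be\label{eq:const}
c_\nu(A,B)=\IL^{-d\dim B}\,\big[\{\phi\,|\,K_\phi\ \text{has type}\ \nu\}\big].
\ee

We claim that this class depends only on the types of $A$ and $B$. Since
$\Ext^1(K,R)=0$, there is an exact sequence
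\[
0\to\Hom(K,L)\to\Hom(K,R^{d'})\to\Hom(K,B)\to\Ext^1(K,L)\to0 .
\]
Up to sign, the image of $\phi$ in $\Ext^1(K,L)$ is the class of
$0\to L\to K_\phi\to K\to0$. Therefore
\[
c_\nu(A,B)=\IL^{\iota}\,[\Ext^1(K,L)_\nu],\qquad
\iota=\dim\frac{\Hom(K,R^{d'})}{\Hom(K,L)}-d\,\dim\frac{R^{d'}}{L},
\]
where the subscript selects the extensions with middle term of type $\nu$.

The integer $\iota$ does not depend on the embedding of $L$ in $R^{d'}$. Indeed, two
embeddings differ by an automorphism $g$ of $R^{d'}[x^{-1}]$. Applying $g$ changes
$\dim R^{d'}/L$ by $\mathrm{ord}_x\det g$, the determinant being taken over the
fraction field of $\CO$. The space $\Hom(K,R^{d'})[x^{-1}]$ is a sum of $d$ copies of
$R^{d'}[x^{-1}]$, so the first term of $\iota$ changes by $d\,\mathrm{ord}_x\det g$.
Thus $c_\nu(A,B)$ depends only on the isomorphism classes of $K$ and $L$. Two modules
of the same type have presentations of equal rank, and the kernels of these are
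isomorphic. The claim follows.

Set $[\lambda][\mu]=\sum_\nu c_\nu(A_\mu,A_\lambda)[\nu]$. For two families
parameterized by varieties $Y,Y'$, the claim and (F1) on $Y\times Y'$ give
$\pi(Y\ast Y')=\pi(Y)\pi(Y')$. So $\pi$ is multiplicative. Uniqueness and
associativity follow from surjectivity. Commutativity follows by Gelfand's trick:
Lemma (\ref{dualtype}) says that $\pi(a^\vee)=\pi(a)$, whence
\[
\pi(a)\pi(a')=\pi\big((a\ast a')^\vee\big)=\pi(a'^\vee\ast a^\vee)=\pi(a')\pi(a).
\]

\hfill$\Box$

\subsection{Hall algebra identities}\label{identsect}
In this subsection $R$ is a unibranch double point. We take for $\vartheta$ a
uniformizer $T$ of $\wt R$, so that $T^2\in x\wt R$, and put $y=x^mT$. The module
$k^n$ has type $(1^n)$. In view of Lemma (\ref{mobius}), we need the operator of
multiplication by $[1^n]$.

It will be expressed through the Hall algebra of the smooth germ $\CO$. For any
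partition $\lambda$ let $H_\lambda=\bigoplus_i\CO/x^{\lambda_i}$. For an
$\CO$-module $H\simeq H_\lambda$, write $u_H=u_\lambda$ for the element $\delta_H$ of
that algebra. These elements form a basis. Let $\overline\lambda$ be the partition
with parts $\min(\lambda_i,m)$, and define a linear map to $\CA$ by
$\mathrm{tr}(u_\lambda)=[\overline\lambda]$.

\begin{lemm}\label{pieri}
For $\mu_1\leq m$ and $n\geq0$,
\be\label{eq:pieri}
[1^n][\mu]=\mathrm{tr}\sum_{\phi_0\in\Hom_\CO(H_\mu,k^n)}
u_{\mathrm{coker}\,\phi_0}\ast u_{\ker\phi_0}.
\ee
Here each value of the summand is weighted by the class of the locus where it is taken.
\end{lemm}

{\it Proof.} For $0\leq s\leq m$ the module $R_{m-s}$ has the $\CO$-basis $1$,
$\theta=x^{m-s}T$, and
\be\label{eq:yaction}
y\cdot1=x^s\theta,\qquad y\cdot\theta\in x^{m+1}R_{m-s}.
\ee
Hence a lattice $M$ of rank $l$ and type $\nu$ satisfies
\be\label{eq:readtype}
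M/(yM+x^mM)\simeq(\CO/x^m)^l\oplus H_\nu ,
\ee
and this module determines $\nu$.

Apply \eqref{eq:const} to $A=A_\mu$ and $B=k^n$, with $d$ the number of parts of
$\mu$ and $d'=n$. Write $K=F\oplus F\theta$ with $F=\CO^d$, and
$R^n=\CO^n\oplus\CO^ny$. Since $\mfm K=xK$, a morphism $\phi:K\to k^n$ is an arbitrary
pair of $\CO$-linear maps $\phi_1,\phi_0:F\to k^n$, and
\[
K_\phi=\{(f+f'\theta,\ g+g'y)\,|\,\phi_1(f)+\phi_0(f')+(g\bmod x)=0\}.
\]
Let $D=\mathrm{diag}(x^{\mu_i})$, so that $F/DF=H_\mu$ and $\phi_0$ is the same thing as
a map $H_\mu\to k^n$. Define an $\CO$-linear operator of square zero on $K\oplus R^n$ by
\[
y_0(f+f'\theta,\ g+g'y)=((Df)\theta,\ gy).
\]
Its image lies in $K_\phi$. By \eqref{eq:yaction}, $y-y_0$ is divisible by $x^{m+1}$ on
$K\oplus R^n$. As $K_\phi$ contains $x(K\oplus R^n)$, it follows that
$(y-y_0)K_\phi\subseteq x^mK_\phi$. The rank of $y_0$ is $d+n$, so its cokernel on
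$K_\phi$ is $\CO^{d+n}\oplus H$, where $H$ is the homology of $y_0$ on $K_\phi$.
Comparison with \eqref{eq:readtype} shows that $K_\phi$ has type $\overline\lambda$ if
$H\simeq H_\lambda$.

It remains to find $H$. Put $F_0=\ker(\phi_0:F\to k^n)$, $C=\mathrm{coker}\,\phi_0$ and
$H'=F_0/DF\subseteq H_\mu$. The cycles of $y_0$ are $F_0\theta\oplus\CO^ny$. The
boundaries are the elements $((Df)\theta,gy)$ for which $\phi_1(f)+g$ vanishes in $C$. Thus
\[
H\simeq(F_0\oplus C)/\{(Df,-\phi_1(f))\,|\,f\in F\}.
\]
This is the extension of $H'$ by $C$ whose class is the image of $\phi_1$ under the
linear surjection $\Hom_\CO(F,k^n)\to\Ext^1_\CO(H',C)$. The source has dimension $dn$,
and $\dim\Ext^1_\CO(H',C)=\dim\Hom_\CO(H',C)$. Therefore
\[
\IL^{-dn}\sum_{\phi_1}u_H=u_C\ast u_{H'}.
\]
Summing over $\phi_0$ with the help of (F1) gives \eqref{eq:pieri}.

\hfill$\Box$

We now translate this into symmetric functions, with the notation of appendix
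\ref{appsect}. Let $V_m$ be the span of the Hall--Littlewood functions $Q_\kappa$ with
$\kappa_1\leq m$, and $\Pi$ the projection onto $V_m$ along the other $Q_\kappa$. Let
${\sf E}(s)=\sum_ne_ns^n$ act by multiplication, with adjoint ${\sf E}^\perp(s)$. Define
a series of operators on $V_m$ by
\[
\CG(s)=\Pi\,{\sf E}(s)\,{\sf E}^\perp(s)=\sum_{l\geq0}\CG_l\,s^l .
\]

\begin{coro}\label{operator}
The operators $\CG_l$ commute. The series $\wh N_R(t_1,\ldots,t_r)$ has coefficients in
$\IK_0$, and it is the coefficient of $Q_\emptyset$ in
\[
\CG(q^{1/2}t_1)^{-1}\cdots\CG(q^{1/2}t_r)^{-1}Q_\emptyset .
\]
\end{coro}

{\it Proof.} The maps $\phi_0$ in \eqref{eq:pieri} with a given kernel
$H'\supseteq xH_\mu$ of colength $j$ are the injections $k^j\to k^n$. They form a
variety of class $[GL_n]/([GL_{n-j}]\IL^{j(n-j)})$. Hence
\[
\pi(\mfe(t))\,[\mu]=\mathrm{tr}\bigg(\sum_{l\geq0}(-t)^l
\frac{\IL^{\binom l2}}{[GL_l]}u_{(1^l)}\ast
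\sum_{j\geq0}\ \sum_{H_\mu/H'\simeq k^j}(-t)^j\IL^{\binom j2}u_{H'}\bigg).
\]
Only semisimple submodules and semisimple quotients of $\CO$-modules occur on the right.
Those with prescribed cokernel, respectively kernel, form unions of Schubert cells in a
Grassmannian, so their classes are the Hall polynomials evaluated at $\IL$. The class of
$\mathrm{Aut}(H_\lambda)$ is likewise given by the formula for its order. We may thus use
the dictionary \eqref{eq:dictionary}, and obtain
\be\label{eq:eaction}
\pi(\mfe(t))\,[\mu]=\mathrm{tr}\big({\sf E}(-qt)\,{\sf E}^\perp(-t)\,u_\mu\big).
\ee
The matrix of this operator has entries in $\IK_0[[t]]$. By (F2) the rest of the
computation can be done over $\IQ(q^{1/2})$.

Let $\tau$ be the automorphism of the ring of symmetric functions which adjoins the
variables $1,q,q^2,\ldots$. By \eqref{eq:tau}, the coefficient of $u_\kappa$ in
$\tau u_\lambda$ is the polynomial counting submodules of $H_\lambda$ isomorphic to
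$H_\kappa$. If $\kappa_1\leq m$, these submodules lie in the kernel of $x^m$, which is
isomorphic to $H_{\overline\lambda}$. So the unitriangular map
$\Theta:[\mu]\mapsto\tau u_\mu\in V_m$ satisfies $\Theta\circ\mathrm{tr}=\Pi\circ\tau$.
It sends $[\emptyset]$ to $Q_\emptyset$, and turns $\epsilon$ into the coefficient of
$Q_\emptyset$.

The automorphism $\tau$ commutes with ${\sf E}^\perp$, since both are differential
operators with constant coefficients in the power sums. Moreover
$\tau\,{\sf E}(-qt)=(qt;q)_\infty{\sf E}(-qt)\,\tau$. Therefore $\Theta$ transforms
\eqref{eq:eaction} into
\[
(qt;q)_\infty\,\Pi\,{\sf E}(-qt)\,{\sf E}^\perp(-t).
\]
Conjugation by $Q_\kappa\mapsto(-q^{-1/2})^{|\kappa|}Q_\kappa$ turns this into
$(qt;q)_\infty\CG(q^{1/2}t)$. The assertions now follow from Proposition
(\ref{quotient}), Lemma (\ref{mobius}) and equation \eqref{eq:ZHall}.

\hfill$\Box$

\section{Flag Zeta Functions}\label{zetasect}

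The three theorems of the introduction are proved here in turn.

\subsection{Polynomiality}\label{polysect}
Let $R$ be any reduced curve germ. Every lattice $K$ satisfies
$\mfc\wt K=\mfc K\subseteq K$. To a flag \eqref{eq:flag} attach the $\wt R$-modules
\[
W_j=(\wt K_j+\mfc K_{j-1})/\mfc K_{j-1},\qquad1\leq j\leq r .
\]
Let $w_{ji}\leq d_i$ be the minimal number of generators of the component of $W_j$ on the
$i$-th branch. The flag will be called short at $j$ if $\mfc K_{j-1}\subseteq\wt K_j$. For
${\bf w}=(w_{ji})$ and $0\leq l\leq r$, let $Z^{(l)}_{\bf w}$ be the contribution to $Z_E$ of
the flags with invariants ${\bf w}$ which are short at $1,\ldots,l$. These conditions are
constructible, and $Z_E=\sum_{\bf w}Z^{(0)}_{\bf w}$.

\begin{lemm}\label{shorten}
For $1\leq l\leq r$,
\[
Z^{(l-1)}_{\bf w}=Z^{(l)}_{\bf w}\,\prod_{i=1}^b
\frac1{(\IL^{w_{li}}t_l;\IL)_{d_i-w_{li}}}.
\]
\end{lemm}

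{\it Proof.} Fix $K_1,\ldots,K_{l-1}$ and put $U=\mfc K_{l-1}$. Fix also an $\wt R$-lattice
$L'$ with $U\subseteq L'\subseteq\wt K_{l-1}$ such that $W=L'/U$ has invariants $w_{li}$. We
sort the flags with $\wt K_l+U=L'$ according to $L=\wt K_l$. Those which are short at $l$ are
the ones with $L=L'$. For given ${\bf n}$ all these lattices vary in varieties, and they depend
algebraically on the flag on each stratum where their colengths are constant.

Let $L\subseteq L'$ be any $\wt R$-sublattice of finite colength with $L+U=L'$. On each branch,
$L\to W$ and $L'\to W$ are surjections from free modules of the same rank over a local ring.
Each is the direct sum of a projective cover and a zero map. So there is an isomorphism
$g:L'\to L$ with
\[
g(v)-v\in U\qquad\text{for all }v\in L',
\]
defined over the same field as the data. Since $U\subseteq K_{l-1}$, the map $g$ carries
$L'\cap K_{l-1}$ onto $L\cap K_{l-1}$. Consequently
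\[
(K_l,\ldots,K_r)\mapsto(gK_l,\ldots,gK_r)
\]
identifies the flags with $\wt K_l=L'$ with the flags with $\wt K_l=L$. It preserves ${\bf w}$
and the $n_j$ for $j\neq l$, and it increases $n_l$ by $\dim L'/L$.

By (F1) it remains to compute, for each $L'$, the generating series of the lattices $L$ by
colength. This is a product over the branches. On one branch, with $d=d_i$ and $w=w_{li}$,
choose a splitting $L'=F'\oplus F''$ with $F'+T_iL'=U+T_iL'$. Then $F''$ has rank $w$. By
Nakayama's lemma, $L+U=L'$ is equivalent to $L+F'=L'$. Such an $L$ is given by the sublattice
$L\cap F'$ of $F'$ together with an arbitrary morphism $F''\to F'/(L\cap F')$. The formula for
a smooth germ therefore yields the series
\[
\sum_n[\mathrm{Quot}_n(F')]\,\IL^{wn}t_l^n=\frac1{(\IL^wt_l;\IL)_{d-w}},
\]
which depends on $L'$ only through $w$.

\hfill$\Box$

{\it Proof of Theorem (\ref{thmA}).} Applying Lemma (\ref{shorten}) for $l=1,\ldots,r$ gives
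\be\label{eq:Nformula}
N_E=\sum_{\bf w}Z^{(r)}_{\bf w}\prod_{j=1}^r\prod_{i=1}^b(t_j;\IL)_{w_{ji}}.
\ee
Let $C=\dim_k\wt E/\mfc E$. All the $\wt K_j$ are isomorphic to $\wt E$. For a flag which is
short at $j$ we thus have
\[
n_j\leq\dim\wt K_{j-1}/\wt K_j+\dim\wt K_j/\mfc K_j=(C-\dim W_j)+C .
\]
Since $\sum_iw_{ji}\leq\dim W_j$, every term of \eqref{eq:Nformula} has degree at most $2C$ in
$t_j$.

\hfill$\Box$

\subsection{Symmetry}\label{symsect}
For a finite length $R$-module $N$ let $g(N)$ be its minimal number of generators and
$\sigma(N)=g(N^\vee)$ the dimension of its socle. Put
\[
h(N)=\dim\Ext^1_R(N,k)-g(N).
\]

\begin{lemm}\label{defect}
Let $n\geq1$. Suppose that on the locus $\sigma>g$ in $\mfM_{n+1}$ the function
$h(N)-h(N^\vee)$ is not identically zero and does not take both signs. Then
\[
[\mathrm{Coh}_{(1,1,n)}(R)]\neq[\mathrm{Coh}_{(1,n,1)}(R)].
\]
\end{lemm}

{\it Proof.} Map both stacks to $\mfM_{n+1}$ by sending a flag to $N=F_3/F_1$. The extensions
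of $N$ by a module of length one form a stack of class $\IL^{h(N)}/(\IL-1)$. The remaining
datum is a line in the socle of $N$ in the first case, and a hyperplane in $N/\mfm N$ in the
second. So the difference of the two classes, multiplied by $(\IL-1)^2$, is
\[
\sum_{N}\IL^{h(N)}\big(\IL^{\sigma(N)}-\IL^{g(N)}\big)=
\sum_{N:\ \sigma>g}\big(\IL^{\sigma(N)}-\IL^{g(N)}\big)\big(\IL^{h(N)}-\IL^{h(N^\vee)}\big).
\]
Here strata of $\mfM_{n+1}$ are weighted by their classes, and the equality comes from the
involution $N\mapsto N^\vee$. By hypothesis some terms on the right are nonzero. By (F2) their
virtual Poincar\'e series have leading coefficients of the same sign, so they cannot cancel.

\hfill$\Box$

Write $R=S/I$, where $(S,\mfn)$ is a power series ring in $e$ variables and
$I\subseteq\mfn^2$. If $R$ is singular, let $\nu\geq2$ be the largest integer with
$I\subseteq\mfn^\nu$. Given $N$, choose a minimal presentation
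$0\to\Omega\to S^{g}\to N\to0$. Then
\be\label{eq:hrho}
h(N)=h_S(N)-\varrho(N),\qquad \varrho(N)=\dim(IS^g+\mfn\Omega)/\mfn\Omega,
\ee
where $h_S(N)=\dim\Omega/\mfn\Omega-g$ is the invariant $h$ computed over $S$.

\begin{lemm}\label{rhozero}
If $N$ has length $\nu+1$ and $g(N)>\sigma(N)$, then $\varrho(N)=0$.
\end{lemm}

{\it Proof.} We may assume that the ground field is infinite. Suppose $\varrho(N)>0$. Choose a
submodule $\Omega'\subset\Omega$ of colength one which does not contain $IS^g$, and let
$M=S^g/\Omega'$. Then $M$ has length $\nu+2$, it needs $g\geq2$ generators, and
$0\neq IM\subseteq\mfn^\nu M$. This forces $g=2$ and
\[
\dim\mfn^iM/\mfn^{i+1}M=1\quad(1\leq i\leq\nu),\qquad \mfn^{\nu+1}M=0,\qquad N=M/\mfn^\nu M .
\]
A general linear form $a$ maps $\mfn^{i-1}M/\mfn^iM$ onto $\mfn^iM/\mfn^{i+1}M$ for
$1\leq i\leq\nu$. Its kernel on $M$ therefore has dimension two and meets $\mfn M$ in
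$\mfn^\nu M$. Choose $v$ in this kernel and outside $\mfn M$. Then
$\mfn v\subseteq\ker a\cap\mfn M=\mfn^\nu M$. So the socle of $N$ contains the image of $v$ as
well as $\mfn^{\nu-1}N\neq0$. This gives $\sigma(N)\geq2=g(N)$, a contradiction.

\hfill$\Box$

{\it Proof of Theorem (\ref{thmB}).} For smooth $R$, condition $(i)$ holds by the product formula
recalled in the introduction. For a double point it follows from \eqref{eq:ZHall} and Proposition
(\ref{quotient}). Thus $(iii)$ implies $(i)$, which implies $(ii)$.

Now let the multiplicity be at least three. Then either $e\geq3$, or $e=2$ and $\nu\geq3$. We
show that Lemma (\ref{defect}) applies, so that $(ii)$ fails.

Suppose first that $e\neq3$, and take $n=2$. A module of length three with $\sigma>g$ is cyclic
with socle of dimension two. In suitable linear coordinates it is
\[
N=S/(x_1^2,x_1x_2,x_2^2,x_3,\ldots,x_e),
\]
and every such $N$ is an $R$-module. One has $h_S(N)=e$. The dual $N^\vee$ has two generators.
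Its relations are generated by three linear relations in $x_1,x_2$ and the $2(e-2)$ relations
saying that $x_3,\ldots,x_e$ act by zero. For this module $\mfn\Omega=\mfn^2S^2$, so
$\varrho(N^\vee)=0$ and $h(N^\vee)=2e-3$. If $e\geq4$, then $h(N)\leq e<h(N^\vee)$ for all these
$N$. If $e=2$ and $\nu\geq3$, then $\varrho(N)=0$ and $h(N)=2>1=h(N^\vee)$.

Suppose next that $e=3$, and take $n=\nu$. Let $b_0,\ldots,b_3$ be the Betti numbers over $S$ of
a finite length module $N$. Their alternating sum is zero, and those of
$N^\vee\simeq\Ext^3_S(N,S)$ are the same numbers in reverse order. Hence
\[
h_S(N)=b_1-b_0=b_2-b_3=h_S(N^\vee).
\]
By \eqref{eq:hrho} and Lemma (\ref{rhozero}) applied to $N^\vee$, on the locus $\sigma>g$ in
$\mfM_{\nu+1}$ we have
\[
h(N)-h(N^\vee)=-\varrho(N)\leq0 .
\]
After extending the field, choose coordinates such that the monomial $x_1^\nu$ occurs in some
$f\in I$. Let $J=(x_1^\nu,x_1x_2,x_2^2,x_3)$. Since $\mfn^\nu\subseteq J$, the quotient $N=S/J$
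is an $R$-module. It has length $\nu+1$, with $g=1$ and $\sigma=2$. The monomial ideal $\mfn J$
does not contain $x_1^\nu$, hence does not contain $f$. Therefore $\varrho(N)>0$.

\hfill$\Box$

\subsection{The closed formula}\label{formulasect}
Let $R$ be as in Theorem (\ref{thmC}). We will diagonalize the operators of Corollary
(\ref{operator}) by the $q$-Whittaker polynomials $p_\alpha(z_1,\ldots,z_m)$ recalled in appendix
\ref{appsect}. These are indexed by the set ${\sf P}_m$ of partitions with at most $m$ parts.
Identify $V_m$ with the space of Weyl invariant Laurent polynomials by
\[
Q_{\alpha'}\longleftrightarrow p_\alpha,\qquad\alpha\in{\sf P}_m,
\]
where $\alpha'$ is the conjugate partition. The linear terms of \eqref{eq:down} and
\eqref{eq:up}, compared with \eqref{eq:toda}, show that $(1-q)\CG_1$ is the operator ${\sf H}$ of
multiplication by $\sum_i(z_i+z_i^{-1})$. The other $\CG_l$ will be determined by their
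commutation with ${\sf H}$.

Put $a_i(\alpha)=\alpha_i-\alpha_{i+1}$ for $1\leq i\leq m$, with $\alpha_{m+1}=0$. Consider an
operator $Xp_\alpha=\sum_\gamma X_{\alpha,\gamma}\,p_{\alpha+\gamma}$. We say that $X$ has symbol
$f=\sum_\gamma f_\gamma z^\gamma$ if the following conditions hold.
\begin{itemize}
\item All $X_{\alpha,\gamma}$ belong to $\IQ[[q]]$.
\item There is a constant $C$ such that $X_{\alpha,\gamma}=0$ unless $\max_i|\gamma_i|\leq C$.
\item For each $\gamma$, $X_{\alpha,\gamma}$ tends $q$-adically to $f_\gamma$ as
$\min_ia_i(\alpha)\to\infty$.
\end{itemize}

\begin{lemm}\label{unique}
An operator which commutes with ${\sf H}$ and has symbol zero is zero.
\end{lemm}

{\it Proof.} Suppose $X\neq0$. Divide $X$ by the largest power of $q$ which divides all its
entries, and reduce modulo $q$. Let $g_\alpha$ be the image of $p_\alpha$ under the resulting
nonzero operator, and set $g_\alpha=0$ for $\alpha\notin{\sf P}_m$. By \eqref{eq:toda},
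\be\label{eq:harmonic}
\overline{\sf H}g_\alpha=\sum_{i=1}^m(g_{\alpha+\varepsilon_i}+g_{\alpha-\varepsilon_i}),
\qquad\alpha\in{\sf P}_m,
\ee
where $\overline{\sf H}$ is the reduction of ${\sf H}$. Let $({\sf S}_j)$ be the statement that
$g_\alpha=0$ whenever $a_1(\alpha),\ldots,a_j(\alpha)$ all exceed some constant. Then
$({\sf S}_m)$ holds, while $({\sf S}_0)$ is false. We obtain a contradiction by showing that
$({\sf S}_j)$ implies $({\sf S}_{j-1})$.

We prove by descending induction on $c\geq0$ that $g_\alpha=0$ if $a_j(\alpha)\geq c$ and
$a_1(\alpha),\ldots,a_{j-1}(\alpha)$ are sufficiently large. For large $c$ this is $({\sf S}_j)$.
Assume it for $c+1$, let $a_j(\alpha)=c$, and apply \eqref{eq:harmonic} at
$\alpha+\varepsilon_j$. All terms vanish by the induction hypothesis, except possibly $g_\alpha$
and, if $j<m$, $g_{\alpha+\varepsilon_j+\varepsilon_{j+1}}$. So $g_\alpha=0$ if $j=m$, and
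otherwise
\[
g_\alpha=-g_{\alpha+\varepsilon_j+\varepsilon_{j+1}}.
\]
This shift preserves $a_j$, increases $a_{j+1}$ and, for $j>1$, lowers $a_{j-1}$ by one. If
$a_{j-1}(\alpha)$ is large enough, it can be repeated $2C+1$ times. The two sides of the resulting
equation involve disjoint sets of basis vectors. Hence $g_\alpha=0$.

\hfill$\Box$

The proof of the next lemma is the usual approximation by Bernstein--Szeg\H o polynomials, as in
\cite{vD}.

\begin{lemm}\label{symbol}
Multiplication by a Weyl invariant Laurent polynomial $f$ with coefficients in $\IQ[[q]]$ has
symbol $f$.
\end{lemm}

{\it Proof.} Modulo $q$, the weight $\Delta$ is the Weyl density of $Sp(2m)$. So the Gram matrix of
the irreducible characters $\chi_\alpha$ is the identity modulo $q$. It follows that the $p_\alpha$
are unitriangular combinations of the $\chi_\beta$ over $\IQ[[q]]$, and that their norms are units.
This gives the first condition.

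Let $\omega$ dominate all weights of $f$. If $p_\beta$ occurs in $fp_\alpha$, then
$\beta\leq\alpha+\omega$. By orthogonality $p_\alpha$ also occurs in $fp_\beta$, so
$\alpha\leq\beta+\omega$. This gives the second condition.

For the third, let $\rho$ be the half sum of the positive roots and $\mathsf d$ the Weyl
denominator. Let a bar denote $z\mapsto z^{-1}$, and put
\[
\mathsf c=\prod_{\eta>0}(qz^{-\eta};q)_\infty^{-1}=\sum_\gamma\mathsf c_\gamma z^\gamma,
\qquad\text{so that}\qquad
\Delta=\frac{\mathsf d\,\overline{\mathsf d}}{\mathsf c\,\overline{\mathsf c}} .
\]
Work modulo a fixed power $q^N$. Then $\mathsf c$ is a Laurent polynomial. If all $a_i(\alpha)$
are large,
\[
\wt p_\alpha=\sum_\gamma\mathsf c_\gamma\chi_{\alpha+\gamma}
=\mathsf d^{-1}\sum_{w\in W}\mathrm{sgn}(w)\,w(z^{\alpha+\rho}\mathsf c)
\]
is $\chi_\alpha$ plus lower terms. Its scalar product with $\chi_\beta$ is a multiple of the
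constant term of
\[
z^{\alpha+\rho}\,\overline{\mathsf c}^{\,-1}\sum_{w\in W}\mathrm{sgn}(w)\,z^{-w(\beta+\rho)} .
\]
The exponents in $\overline{\mathsf c}^{\,-1}$ are sums of positive roots, so this constant term
vanishes for $\beta<\alpha$. Therefore $p_\alpha\equiv\wt p_\alpha$ modulo $q^N$. Finally, the
invariance of $f$ gives $f\wt p_\alpha=\sum_\gamma f_\gamma\wt p_{\alpha+\gamma}$.

\hfill$\Box$

{\it Proof of Theorem (\ref{thmC}).} Let $\min_ia_i(\alpha)\to\infty$ with $\alpha-\beta$ fixed.
The products in \eqref{eq:down} and \eqref{eq:up} then both tend to
$\prod_{i=1}^m(q)_{\alpha_i-\beta_i}^{-1}$. Hence $\CG_l$ has as its symbol the coefficient of
$s^l$ in
\be\label{eq:Gsymbol}
\prod_{i=1}^m\frac1{(sz_i;q)_\infty(sz_i^{-1};q)_\infty}.
\ee
By Corollary (\ref{operator}), $\CG_l$ commutes with ${\sf H}$. Lemmas (\ref{unique}) and
(\ref{symbol}) imply that $\CG(s)$ is the operator of multiplication by \eqref{eq:Gsymbol}. The
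coefficient of $p_\emptyset=1$ in an invariant polynomial $f$ is $\langle f\rangle$. So Corollary
(\ref{operator}) becomes
\be\label{eq:integral}
\wh N_R(t_1,\ldots,t_r)=\bigg\langle\prod_{j=1}^r\prod_{i=1}^m
(q^{1/2}t_jz_i;q)_\infty(q^{1/2}t_jz_i^{-1};q)_\infty\bigg\rangle .
\ee
By the dual Cauchy identity \eqref{eq:cauchy}, the product inside the brackets equals
\[
\sum_{\nu:\ \nu_1\leq2m}(-q^{1/2})^{|\nu|}P'_\nu(t_1,\ldots,t_r;q)\,
P_{\nu'}(z_1^{\pm1},\ldots,z_m^{\pm1};q,0).
\]
Equation \eqref{eq:vanishing} now yields \eqref{eq:main}.

\hfill$\Box$

\section{Applications}\label{applsect}

Throughout this section $R$ is a unibranch double point with $\dim_k\wt R/R=m$.

\subsection{Comparison with the Huang--Jiang formulas}
In one variable,
\[
P'_\nu(t;q)=\frac{t^{|\nu|}q^{{\sf n}(\nu)}}{\prod_i(q)_{\nu'_i-\nu'_{i+1}}}.
\]
Writing $\alpha=\lambda'$, equation \eqref{eq:main} reduces to
\[
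\wh N_R(t)=\sum_{\alpha_1\geq\cdots\geq\alpha_m\geq0}
\frac{q^{\alpha_1^2+\cdots+\alpha_m^2}\,t^{2(\alpha_1+\cdots+\alpha_m)}}
{(q)_{\alpha_1-\alpha_2}\cdots(q)_{\alpha_{m-1}-\alpha_m}(q)_{\alpha_m}} .
\]
This is the Andrews--Gordon type sum found in \cite{HJ}.

Now let $m=1$. The proof of Theorem (\ref{thmC}) identifies $\pi(\mfh(t))$ with
\[
\frac1{(qt;q)_\infty}\prod_{l\geq0}\big(1-q^{l+1/2}(z+z^{-1})t+q^{2l+1}t^2\big).
\]
The coefficient of $t$ is $h_1=(q-q^{1/2}(z+z^{-1}))/(1-q)$. Eliminating $z$ gives
\[
\pi(\mfh(t))=\frac1{(qt;q)_\infty}\prod_{l\geq0}
\big(1-q^{l+1}t+q^{2l+1}t^2+(1-q)q^lt\,h_1\big).
\]
This has exactly the form of the product expansion of the stable Hecke matrix of the cusp in
\cite[Thm. 1.4(e)]{HJflag}.

\subsection{Comparison with affine characters and Rogers--Ramanujan products}
The term of \eqref{eq:main} indexed by $\lambda$ is a polynomial in the $t_j$ with coefficients in
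$q^{|\lambda|}\IZ[[q]]$. Hence $\wh N_R$ may be regarded as a power series in an indeterminate $q$
whose coefficients are polynomials in the $t_j$.

Let $V(m\Lambda_0)$ be the integrable $C_n^{(1)}$-module of highest weight $m\Lambda_0$. In terms of
the null root $\delta$ and the simple roots $\alpha_1,\ldots,\alpha_n$ of $C_n$, set $q=e^{-\delta}$
and $x_i=e^{-\alpha_i-\cdots-\alpha_{n-1}-\alpha_n/2}$. Then \cite[Thm. 1.1]{BW} states that
\[
e^{-m\Lambda_0}\,\mathrm{ch}\,V(m\Lambda_0)=\sum_{\lambda:\ \lambda_1\leq m}
q^{|\lambda|}P'_{2\lambda}(x_1,x_1^{-1},\ldots,x_n,x_n^{-1};q).
\]
Comparison with \eqref{eq:main} for $r=2n$ proves Corollary (\ref{corD}).

For flags of odd length $r=2n-1$, put $q=p^{2n-1}$ and $t_j=p^{j-n}$. The alphabet $\{t_jq^l\}$
becomes $p^{1-n}(1,p,p^2,\ldots)$, so
\[
\wh N_R(p^{1-n},p^{2-n},\ldots,p^{n-1})=\sum_{\lambda:\ \lambda_1\leq m}
p^{|\lambda|}P_{2\lambda}(1,p,p^2,\ldots;p^{2n-1}).
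\]
Let $\varkappa=2m+2n+1$ and
$\theta(a)=(a;p^\varkappa)_\infty(p^\varkappa/a;p^\varkappa)_\infty$. By \cite[Thm. 1.1]{GOW}
this sum is equal to
\[
\frac{(p^\varkappa;p^\varkappa)_\infty^n}{(p;p)_\infty^n}\,
\prod_{i=1}^n\theta(p^{i+m})\prod_{1\leq i<j\leq n}\theta(p^{j-i})\,\theta(p^{i+j-1}).
\]
Thus the two parameters $m$ and $n$ of these $A_{2n}^{(2)}$ Rogers--Ramanujan products record the
singularity and the length of the flags.

\appendix
\section{Hall--Littlewood and $q$-Whittaker Polynomials}\label{appsect}

This appendix states the results on symmetric functions which are used in sections
(\ref{identsect}) and (\ref{formulasect}).

Let $P_\lambda,Q_\lambda$ be the Hall--Littlewood functions with parameter $q$. Adjoints are taken
with respect to the scalar product for which they are dual bases. Let $e_n$ be the elementary
symmetric functions and ${\sf n}(\lambda)=\sum_i(i-1)\lambda_i$. Write
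$P_\kappa P_\nu=\sum_\lambda f^\lambda_{\kappa\nu}P_\lambda$. By \cite[II.1, III.3]{Mac}, the Hall
polynomials and the orders of automorphism groups, for a residue field with $q^{-1}$ elements, are
\[
g^\lambda_{\kappa\nu}=q^{{\sf n}(\kappa)+{\sf n}(\nu)-{\sf n}(\lambda)}f^\lambda_{\kappa\nu},
\qquad
|\mathrm{Aut}\,H_\lambda|=q^{-|\lambda|-2{\sf n}(\lambda)}\,Q_\lambda/P_\lambda .
\]
It follows that the first of the equations
\be\label{eq:dictionary}
u_\lambda=q^{-{\sf n}(\lambda)}Q_\lambda,\qquad
\frac{\IL^{\binom l2}}{[GL_l]}\,u_{(1^l)}=q^le_l,\qquad
e_j^\perp u_\lambda=\IL^{\binom j2}\sum_\kappa g^\lambda_{\kappa,(1^j)}u_\kappa
\ee
identifies the Hall product with the product of symmetric functions, and implies the other two.
Since $Q_\nu(1,q,q^2,\ldots)=q^{{\sf n}(\nu)}$, the coproduct formula for $Q_\lambda$
\cite[III.5]{Mac} gives
\be\label{eq:tau}
\tau u_\lambda=\sum_{\kappa,\nu}g^\lambda_{\kappa\nu}\,u_\kappa .
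\ee
Write $\beta\prec\alpha$ if $\alpha_1\geq\beta_1\geq\alpha_2\geq\beta_2\geq\cdots$. The Pieri rule
\cite[III.(3.2)]{Mac} is equivalent to each of the formulas
\begin{align}
{\sf E}^\perp(s)\,Q_{\alpha'}&=\sum_{\beta\prec\alpha}s^{|\alpha|-|\beta|}
\prod_{i\geq1}\frac{(q)_{\alpha_i-\alpha_{i+1}}}
{(q)_{\alpha_i-\beta_i}(q)_{\beta_i-\alpha_{i+1}}}\ Q_{\beta'},\label{eq:down}\\
{\sf E}(s)\,Q_{\beta'}&=\sum_{\alpha\succ\beta}s^{|\alpha|-|\beta|}
\prod_{i\geq1}\frac{(q)_{\beta_i-\beta_{i+1}}}
{(q)_{\alpha_i-\beta_i}(q)_{\beta_i-\alpha_{i+1}}}\ Q_{\alpha'}.\label{eq:up}
\end{align}
Let $P_\alpha(\,\cdot\,;q,0)$ be the Macdonald polynomials with second parameter zero. The dual
Cauchy identity \cite[VI.(5.4)]{Mac} specializes to
\be\label{eq:cauchy}
\prod_{i,j}(1+v_iw_j)=\sum_\nu P_\nu(v;q)\,P_{\nu'}(w;q,0).
\ee

Next let $\Phi=\{\pm\varepsilon_i\pm\varepsilon_j\ (i<j),\ \pm2\varepsilon_i\}\subset\IZ^m$ be the
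root system $C_m$, with Weyl group $W$. For a $W$-invariant Laurent polynomial $f$ set
\[
\langle f\rangle=\frac{\mathrm{CT}(f\Delta)}{\mathrm{CT}(\Delta)},\qquad
\Delta=\prod_{\eta\in\Phi}(z^\eta;q)_\infty,
\]
where $\mathrm{CT}$ is the constant term in $z$. The weight $\Delta$ is that of Koornwinder
\cite{Koornwinder} with all five parameters other than $q$ equal to zero. Write $\beta\leq\alpha$ if
$\beta_1+\cdots+\beta_i\leq\alpha_1+\cdots+\alpha_i$ for all $i$. The $q$-Whittaker polynomials
$p_\alpha$, $\alpha\in{\sf P}_m$, are the corresponding specializations of the monic Koornwinder
polynomials. Thus $p_\alpha$ is the orbit sum of $z^\alpha$ plus lower terms, and
$\langle p_\alpha p_\beta\rangle=0$ for $\alpha\neq\beta$. They satisfy the difference Toda equation
of van Diejen and Emsiz \cite{vDE}, which for vanishing boundary parameters reads
\be\label{eq:toda}
\sum_{i=1}^m(z_i+z_i^{-1})\,p_\alpha=\sum_{i=1}^m
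\Big((1-q^{\alpha_{i-1}-\alpha_i})\,p_{\alpha+\varepsilon_i}
+(1-q^{\alpha_i-\alpha_{i+1}})\,p_{\alpha-\varepsilon_i}\Big).
\ee
Here $\alpha_{m+1}=0$, and $q^{\alpha_0-\alpha_1}$ is to be read as zero.

Finally, Rains and Vazirani \cite[Thm. 4.1]{RV} evaluate the integral of the Macdonald polynomial
$P_\alpha(z_1^{\pm1},\ldots,z_m^{\pm1};q,t)$ against the Koornwinder weight with parameters
$(q,t;\pm\sqrt t,\pm\sqrt{qt})$. At $t=0$ their evaluation states that, for $\nu_1\leq2m$,
\be\label{eq:vanishing}
\big\langle P_{\nu'}(z_1^{\pm1},\ldots,z_m^{\pm1};q,0)\big\rangle=
\begin{cases}1&\text{if all parts of $\nu$ are even,}\\0&\text{otherwise.}\end{cases}
\ee

\begin{thebibliography}{99}

\bibitem{BW} N.~Bartlett and S.~O. Warnaar.
Hall--Littlewood polynomials and characters of affine Lie algebras.
{\em Adv. Math.}, 285:1066--1105, 2015.

\bibitem{Bass} H.~Bass.
On the ubiquity of Gorenstein rings.
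{\em Math. Z.}, 82:8--28, 1963.

\bibitem{BRV} D.~Bejleri, D.~Ranganathan, and R.~Vakil.
Motivic Hilbert zeta functions of curves are rational.
{\em J. Inst. Math. Jussieu}, 19:947--964, 2020.

\bibitem{Bridgeland} T.~Bridgeland.
An introduction to motivic Hall algebras.
{\em Adv. Math.}, 229:102--138, 2012.

\bibitem{CL} A.~Chambert-Loir and F.~Loeser.
Motivic height zeta functions.
{\em Amer. J. Math.}, 138:1--59, 2016.

\bibitem{CNS} A.~Chambert-Loir, J.~Nicaise, and J.~Sebag.
{\em Motivic Integration}.
Progress in Mathematics 325, Birkh\"auser, 2018.

\bibitem{vD} J.~F. van Diejen.
Asymptotic analysis of (partially) orthogonal polynomials associated with root systems.
{\em Int. Math. Res. Not.}, 2003.

\bibitem{vDE} J.~F. van Diejen and E.~Emsiz.
Integrable boundary interactions for Ruijsenaars' difference Toda chain.
{\em Comm. Math. Phys.}, 337:171--189, 2015.

\bibitem{Ekedahl} T.~Ekedahl.
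The Grothendieck group of algebraic stacks.
arXiv:0903.3143.

\bibitem{Gorsky} M.~Gorsky.
Semi-derived and derived Hall algebras for stable categories.
{\em Int. Math. Res. Not.}, 2018.

\bibitem{GOW} M.~J. Griffin, K.~Ono, and S.~O. Warnaar.
A framework of Rogers--Ramanujan identities and their arithmetic properties.
{\em Duke Math. J.}, 165:1475--1527, 2016.

\bibitem{HJ} Y.~Huang and R.~Jiang.
Motivic Coh and Quot zeta functions of singular curves.
arXiv:2312.12528.

\bibitem{HJflag} Y.~Huang and R.~Jiang.
Flag Quot and Coh zeta functions.
arXiv:2611.39529.

\bibitem{Joyce} D.~Joyce.
Configurations in abelian categories. II. Ringel--Hall algebras.
{\em Adv. Math.}, 210:635--706, 2007.

\bibitem{Koornwinder} T.~H. Koornwinder.
Askey--Wilson polynomials for root systems of type $BC$.
{\em Contemp. Math.}, 138:189--204, 1992.

\bibitem{LRW} M.~Lu, S.~Ruan, and W.~Wang.
$\imath$Hall algebra of Jordan quiver and $\imath$Hall--Littlewood functions.
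arXiv:2104.12336.

\bibitem{Mac} I.~G. Macdonald.
{\em Symmetric Functions and Hall Polynomials}.
Second edition, Oxford University Press, 1995.

\bibitem{MR} S.~Monavari and A.~T. Ricolfi.
On the motive of the nested Quot scheme of points on a curve.
{\em J. Algebra}, 610:99--118, 2022.

\bibitem{RV} E.~M. Rains and M.~Vazirani.
Vanishing integrals of Macdonald and Koornwinder polynomials.
{\em Transform. Groups}, 12:725--759, 2007.

\end{thebibliography}
\end{document}
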